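\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\leqF}{\leq_F}
\newcommand{\leqM}{\leq_M}
\newcommand{\Fsupp}{\mathrm{supp}_F}
\newcommand{\Msupp}{\mathrm{supp}_M}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ol}{\overline}

\begin{document}
\title[Positivity by restricting variables]{Positivity of $P$-partition enumerators by restricting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

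\begin{abstract}
Lesnevich and McNamara determined when the difference of the $P$-partition enumerators of two caterpillar posets is positive in the fundamental basis. We give a short proof of their theorem, with no case analysis, by observing that the strict enumerator in few enough variables is a product of linear forms. Restricting variables also gives a short proof of their theorem that poset assembly preserves positivity. Finally, we extend the characterization to a larger class of posets that they proposed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Deciding whether a difference of skew Schur functions is Schur-positive is a long-standing problem. Skew Schur functions are among the enumerators $K_{(P,\om)}$ of Stanley's $(P,\om)$-partitions \cite{Sta72}, and all these enumerators expand positively in Gessel's fundamental quasisymmetric basis \cite{Ges84}. So the problem has a quasisymmetric counterpart: when is $K_{(Q,\tau)}-K_{(P,\om)}$ positive in that basis, or \emph{$F$-positive}?

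After work of Lam and Pylyavskyy \cite{LP08} on products of enumerators, Lesnevich and McNamara \cite{LM22} studied this question in general. Their paper culminates in a complete answer for caterpillar posets with given numbers of spine elements and feet \cite[Theorem~6.2]{LM22}, which we regard as its main theorem. (All our references are to the corrected arXiv version.) It says that $F$-positivity and three related conditions are each equivalent to termwise containment of two lists of intervals. Their proof of necessity compares the jump sequences of McNamara and Ward \cite{MW14} in dominance order, for the posets and for their duals, and then uses a counting lemma and five cases according to the types of two feet. Sufficiency takes three further cases and a theorem on adding and deleting edges of Hasse diagrams. Posets of Greene shape $(k,1)$ receive a separate proof. We know of no other proof of these results; the related papers \cite{AAM24,LW20,MW14} concern equality of enumerators.

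Our goal is a simpler proof. A strictly order-preserving map from a $k$-element chain to $\{1,\dots,k\}$ is unique. Hence, in $k$ variables, the spine of a caterpillar has fixed values, its feet choose their values independently, and the strict enumerator factors. The inequalities between the intervals can be read from the factors. The information we extract is the same as that carried by the two jump sequences in \cite{LM22}, but we need no theory of jumps, no dual posets and no cases, and Greene shape $(k,1)$ is covered at the same time. The only result we quote is the classical expansion in Theorem~\ref{thm:expansion}.

Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:caterpillar} contains the whole proof of the main theorem. In Section~\ref{sec:assembly} we again fix some values and let the others vary, to reprove the other principal positivity result of \cite{LM22}, on poset assembly. Here we adapt an argument of Browning, Hopkins and Kelley \cite{BHK18} for order polynomials. Section~\ref{sec:like} extends the main theorem to feet that are attached to the spine both above and below, which settles the case proposed in \cite[Section~7, Problem~3]{LM22}. We end with two open problems.

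\section{Preliminaries}\label{sec:prelim}

\subsection{Labeled posets and their enumerators}

Posets are finite and nonempty, and $[n]=\{1,\dots,n\}$. A \emph{labeling} $\om$ of $P$ is an injection from $P$ to a totally ordered set. A \emph{$(P,\om)$-partition} is a map $f$ from $P$ to the positive integers such that $y<_P z$ implies $f(y)\le f(z)$, with strict inequality if $\om(y)>\om(z)$. Put $x^f=\prod_{y\in P}x_{f(y)}$ and let $K_{(P,\om)}$ be the sum of $x^f$ over all $(P,\om)$-partitions.

A labeling is \emph{natural} if it is order-preserving, and we then write just $P$ for the labeled poset. Reversing the order of the labels gives a labeled poset $\ol{P}$. Thus $K_P$ enumerates the order-preserving maps and $K_{\ol{P}}$ the strictly order-preserving maps. Neither depends on the natural labeling chosen.

For $S\subseteq[n-1]$, the \emph{fundamental quasisymmetric function} $F_{S,n}$ is the sum of $x_{i_1}\cdots x_{i_n}$ over $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ for $j\in S$. It is the enumerator of any $n$-element chain whose labels, read upwards, have descent set $S$. Let $\cL(P,\om)$ be the set of linear extensions of $P$, written as words in the labels.

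\begin{theorem}[\cite{Ges84,Sta72}]\label{thm:expansion}
If $|P|=n$, then $K_{(P,\om)}=\sum_{\pi\in\cL(P,\om)}F_{\Des(\pi),n}$, where $\Des(\pi)=\{j:\pi_j>\pi_{j+1}\}$.
\end{theorem}

\subsection{Positivity and supports}

We write $(P,\om)\leqF(Q,\tau)$ if $K_{(Q,\tau)}-K_{(P,\om)}$ has nonnegative coefficients in the fundamental basis, and $\Fsupp(P,\om)$ for the set of elements of that basis occurring in $K_{(P,\om)}$. The monomial quasisymmetric basis gives $\leqM$ and $\Msupp$ in the same way. Concretely, $\leqM$ is coefficientwise comparison of power series, and $\Msupp(P,\om)\subseteq\Msupp(Q,\tau)$ says that each monomial of $K_{(P,\om)}$ occurs in $K_{(Q,\tau)}$. Since each $F_{S,n}$ is a sum of monomials, $\leqF$ implies $\leqM$, and containment of $F$-supports implies containment of $M$-supports.

Removing relations can only enlarge the set of linear extensions, so Theorem~\ref{thm:expansion} has the following consequence.

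\begin{corollary}\label{cor:fewer}
Let $P$ and $Q$ be partial orders on the same set, with the same labeling $\om$. If every relation of $Q$ holds in $P$, then $(P,\om)\leqF(Q,\om)$.
\end{corollary}

\section{Caterpillar posets}\label{sec:caterpillar}

We use the encoding by intervals from \cite[Section~6]{LM22}.

\begin{definition}
Let $k\ge1$, and let $\cI(P)=([a_1,b_1],\dots,[a_\ell,b_\ell])$ be a lexicographically ordered list of integer intervals contained in $[0,k+1]$, with $b_i-a_i\ge2$. It encodes the naturally labeled poset $P$ with \emph{spine} $s_1,\dots,s_k$ and \emph{feet} $p_1,\dots,p_\ell$ that is generated by
\begin{equation}\label{equ:relations}
s_1<\dots<s_k,\qquad s_{a_i}<p_i<s_{b_i}\quad(1\le i\le\ell),
\end{equation}
where relations involving $s_0$ or $s_{k+1}$ are omitted. We call $P$ \emph{caterpillar-like}. It is a \emph{caterpillar} if each foot is attached to the spine at most once, that is, if $a_i=0$ or $b_i=k+1$ for each $i$.
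\end{definition}

The condition $b_i-a_i\ge2$ says that the spine is a maximal chain. For a caterpillar, the intervals with $a_i=0$ come first and all the others have $b_i=k+1$, so
\begin{equation}\label{equ:sorted}
a_1\le\dots\le a_\ell\qquad\text{and}\qquad b_1\le\dots\le b_\ell.
\end{equation}

\begin{theorem}[{\cite[Theorem~6.2]{LM22}}]\label{thm:main}
Let $P$ and $Q$ be caterpillars, each with $k$ spine elements and $\ell$ feet, and write $\cI(P)=([a_i,b_i])_{i=1}^\ell$ and $\cI(Q)=([c_i,d_i])_{i=1}^\ell$. These conditions are equivalent:
\begin{enumerate}
\item $P\leqF Q$;
\item $\Fsupp(P)\subseteq\Fsupp(Q)$;
\item $\ol{P}\leqM\ol{Q}$;
\item $\Msupp(\ol{P})\subseteq\Msupp(\ol{Q})$;
\item $[a_i,b_i]\subseteq[c_i,d_i]$ for all $i$.
\end{enumerate}
\end{theorem}

For $0\le u,v\le k+1$, let
\[
N_P(u,v)=\#\{i: u\le a_i \text{ and } b_i\le v\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
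Reversing the order of the labels complements every descent set. By Theorem~\ref{thm:expansion}, conditions (1) and (2) are therefore unaffected if $P,Q$ are replaced by $\ol{P},\ol{Q}$. Hence (1)$\Rightarrow$(2)$\Rightarrow$(4) and (1)$\Rightarrow$(3)$\Rightarrow$(4).

\textbf{(5)$\Rightarrow$(1).} Identify the two spines, and identify the $i$th feet for each $i$. By (5), the generating relations of $Q$ hold in $P$. So a natural labeling of $P$ is also natural for $Q$, and Corollary~\ref{cor:fewer} applies.

\textbf{(4)$\Rightarrow$(5).} A strictly order-preserving map $P\to[k]$ must send $s_j$ to $j$. It can then send each $p_i$, independently, to any integer strictly between $a_i$ and $b_i$. Thus
\begin{equation}\label{equ:product}
\frac{K_{\ol{P}}(x_1,\dots,x_k,0,0,\dots)}{x_1\cdots x_k}
=\prod_{i=1}^{\ell}\,(x_{a_i+1}+\dots+x_{b_i-1}).
\end{equation}
Among the monomials of this product, the least total degree in the variables $x_j$ with $u<j<v$ is $N_P(u,v)$, because the $i$th factor forces us to choose such a variable exactly when $u\le a_i$ and $b_i\le v$. By (4), every monomial of the product for $P$ occurs in the product for $Q$, so
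\begin{equation}\label{equ:count}
N_P(u,v)\ge N_Q(u,v)\qquad\text{for all } 0\le u,v\le k+1.
\end{equation}
In particular, using \eqref{equ:sorted} for $Q$,
\[
N_P(0,d_i)\ge N_Q(0,d_i)\ge i,\qquad
N_P(c_i,k+1)\ge N_Q(c_i,k+1)\ge \ell-i+1.
\]
So at least $i$ of the $b_j$ are at most $d_i$, and at least $\ell-i+1$ of the $a_j$ are at least $c_i$. By \eqref{equ:sorted} for $P$, we get $b_i\le d_i$ and $a_i\ge c_i$.
\end{proof}

\begin{example}\label{exa:M}
Take $k=3$, $\cI(P)=([0,2],[1,4])$ and $\cI(Q)=([0,4],[2,4])$. The products \eqref{equ:product} are $x_1(x_2+x_3)$ and $(x_1+x_2+x_3)x_3$. Only the first contains $x_1x_2$, so $P\not\leqF Q$. This pair appears in \cite[Remark~6.5]{LM22}, where it is noted that nevertheless $P\leqM Q$.
\end{example}

\begin{remark}
The proof applies unchanged to any two caterpillar-like posets that satisfy \eqref{equ:sorted}. This includes all those with $\ell=1$, which are the posets of Greene shape $(k,1)$. For these, \cite[Theorem~6.1]{LM22} lists $P\leqM Q$ as a further equivalent condition. It follows from (1), and it implies (5) by the count used there: for $j\in[k]$, the coefficient of $x_1^jx_2^{k+1-j}$ in $K_P$ is the number of $j$-element order ideals, which is $2$ if $a_1<j<b_1$ and $1$ otherwise. So we recover that theorem in full as well.
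\end{remark}

\section{Combining posets}\label{sec:assembly}

Let $\cP$ be a poset on $[m]$, labeled by the identity. In this section $P_1,\dots,P_m$ are disjoint posets with arbitrary labelings $\om_1,\dots,\om_m$, which we suppress from the notation. The \emph{assembled poset} $\cP[P_1,\dots,P_m]$ is their union, in which each \emph{component} $P_r$ keeps its order, and all of $P_r$ lies below all of $P_t$ when $r<_{\cP}t$. An element $p\in P_r$ has label $(r,\om_r(p))$, and labels are compared lexicographically.

The first assertion below is \cite[Theorem~5.4]{LM22}, proved there by constructing a descent-preserving injection on linear extensions. We use linearity instead, as in the substitution formula for order polynomials in \cite[Section~4.1]{BHK18}. This gives the second assertion too.

\begin{theorem}\label{thm:assembly}
If $\cL(\cP)\subseteq\cL(\cQ)$ and $P_r\leqF Q_r$ for all $r$, then
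\[
\cP[P_1,\dots,P_m]\leqF\cQ[Q_1,\dots,Q_m].
\]
The same holds with $\leqM$ in place of $\leqF$ in both hypothesis and conclusion.
\end{theorem}

\begin{proof}
Fix $\cP$ and all components but the $r$th, and let $(B,\beta)$ be the labeled subposet formed by the fixed components. An element of $B$ compares in the same way with every element of the $r$th component, both in the poset and by label. So, for a $(B,\beta)$-partition $g$, the conditions linking $B$ to the $r$th component say only that the values on that component lie in a certain set $J(g)$ of positive integers, which does not depend on the component. Define a linear map on quasisymmetric functions by
\[
T(G)=\sum_g x^g\,G\big|_{x_j=0\text{ for }j\notin J(g)},
\]
summing over all $(B,\beta)$-partitions; only finitely many $g$ contribute to any monomial. For every labeled poset $R$, the series $T(K_R)$ is then the enumerator of the assembled poset with $R$ as its $r$th component.

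Taking $R$ to be a chain shows that each $T(F_{S,n})$ is $F$-positive, so $T$ preserves $F$-positivity. It visibly preserves nonnegativity of coefficients too. Applying $T$ to $K_{Q_r}-K_{P_r}$ for $r=1,\dots,m$ in turn gives $\cP[P_1,\dots,P_m]\le\cP[Q_1,\dots,Q_m]$ in the relevant order.

Finally, a partial order is the intersection of its linear extensions, so every relation of $\cQ$ holds in $\cP$. Corollary~\ref{cor:fewer} gives $\cP[Q_1,\dots,Q_m]\leqF\cQ[Q_1,\dots,Q_m]$.
\end{proof}

\section{A larger class with a necessary and sufficient condition}\label{sec:like}

We return to natural labelings. For caterpillar-like posets in general, termwise containment is no longer necessary for $F$-positivity; see Example~\ref{exa:exchange}. The right condition turns out to be the intermediate step of our proof.

\begin{theorem}\label{thm:like}
Let $P$ and $Q$ be caterpillar-like posets, each with $k$ spine elements and $\ell$ feet. Then each of the conditions \textup{(1)--(4)} of Theorem~\ref{thm:main} is equivalent to \eqref{equ:count}.
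\end{theorem}

The proof of (5)$\Rightarrow$(1) shows that widening the interval of a foot moves a poset up in the order $\leqF$. We need one more move. Its proof swaps consecutive labels in nonadjacent positions, a standard device that is also used in \cite{LP08}.

\begin{lemma}\label{lem:exchange}
Suppose that $P$ has feet $p$ and $q$ with intervals $[a',b']$ and $[a,b]$, where $a'<a<b<b'$. Form $P'$ by giving $p$ the interval $[a',b]$ and $q$ the interval $[a,b']$. Then $P\leqF P'$.
\end{lemma}

\begin{proof}
Take a linear extension of $P\setminus\{p,q\}$ and insert $p,q$ immediately before $s_b$. Labeling by position gives a natural labeling of both $P$ and $P'$ in which $p$ and $q$ have consecutive labels.

In any $\pi\in\cL(P)$, the foot $q$ precedes $s_b$. If $p$ does too, leave $\pi$ unchanged, and otherwise swap $p$ and $q$. In both cases the result respects the relations \eqref{equ:relations} of $P'$. The map is injective, since a swap took place exactly when $q$ follows $s_b$ in the result. It preserves descent sets, since the swapped labels are consecutive and have $s_b$ between them in $\pi$. Now apply Theorem~\ref{thm:expansion}.
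\end{proof}

\begin{example}\label{exa:exchange}
Let $k=3$, $\cI(P)=([0,4],[1,3])$ and $\cI(Q)=([0,3],[1,4])$. Then $P\leqF Q$ by Lemma~\ref{lem:exchange}, although no interval of $Q$ contains $[0,4]$.
\end{example}

To see that the two moves suffice, we adapt the usual proof of the rank criterion for Bruhat order \cite[Theorem~2.1.5]{BB05}.

\begin{proof}[Proof of Theorem~\ref{thm:like}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(4), (1)$\Rightarrow$(3)$\Rightarrow$(4) and (4)$\Rightarrow$\eqref{equ:count} were proved without using \eqref{equ:sorted}. So assume that $\delta=N_P-N_Q$ is nonnegative. We prove (1) by induction on the sum of the values of $\delta$. Note that $\delta(0,k+1)=0$. For $u_0<u$ and $v<v_0$, the quantity
\begin{equation}\label{equ:box}
\delta(u_0,v_0)-\delta(u,v_0)-\delta(u_0,v)+\delta(u,v)
\end{equation}
is the number of feet of $P$ with $u_0\le a_i<u$ and $v<b_i\le v_0$, minus the corresponding number for $Q$. With $(u_0,u,v,v_0)=(a,a+1,b-1,b)$, it is the multiplicity of $[a,b]$ in $\cI(P)$ minus that in $\cI(Q)$. So if $\delta=0$, then $\cI(P)=\cI(Q)$ and we are done.

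Otherwise choose $(a,b)$ with $\delta(a,b)>0$ and $b-a$ minimal. The same instance of \eqref{equ:box} shows that $[a,b]$ occurs in $\cI(P)$. Choose a maximal rectangle of the form
\[
R=\{(u,v): u_0<u\le a,\ b\le v<v_0\},\qquad -1\le u_0<a,\quad b<v_0\le k+2,
\]
on which $\delta$ is positive. It suffices to find a move that lowers $N_P$ by $1$ on a nonempty subset of $R$ and changes no other value. Indeed, the resulting poset $P'$ then satisfies $P\leqF P'$, and $P'\leqF Q$ by induction.

If $u_0=-1$, then $\delta(0,b)>0$, so $b\le k$. Widen $[a,b]$ to $[a,b+1]$, which lowers $N_P$ at the points $(u,b)$ with $u\le a$. Likewise, if $v_0=k+2$, then $a\ge1$, and widening to $[a-1,b]$ lowers $N_P$ at the points $(a,v)$ with $v\ge b$.

In the remaining case, maximality gives $(u,v)\in R$ with $\delta(u,v_0)=\delta(u_0,v)=0$. Then \eqref{equ:box} is positive, so $\cI(P)$ contains an interval $[a',b']$ with $u_0\le a'<a$ and $b<b'\le v_0$. The move of Lemma~\ref{lem:exchange} lowers $N_P$ by $1$ exactly on $\{a'+1,\dots,a\}\times\{b,\dots,b'-1\}\subseteq R$.
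\end{proof}

\section{Open problems}

\begin{enumerate}
\item Is there a condition on $\cI(P)$ and $\cI(Q)$, in the style of \eqref{equ:count}, that characterizes $P\leqM Q$? By Example~\ref{exa:M}, it must be strictly weaker than \eqref{equ:count}, even for caterpillars with two feet.
\item When does $P\leqF Q$ hold for caterpillar-like posets of the same size if $Q$ has a shorter spine than $P$? A number of variables that fixes the values on the spine of $P$ no longer fixes those on the spine of $Q$, so our argument does not apply.
\end{enumerate}

\end{document}
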